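\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{againA}{Theorem~\ref{thm:tower}}
\newtheorem*{againB}{Theorem~\ref{thm:lorentzian}}
\newtheorem*{againC}{Theorem~\ref{thm:support}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fG}{\mathfrak G}
\newcommand{\tG}{\widetilde{\mathfrak G}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
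\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\Nrm}{\mathrm N}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Double Grothendieck polynomials via Rothe towers]{The Lorentzian property of double Grothendieck polynomials via Rothe towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to each permutation a tower of $\PP^1$-bundles, one for each square of its Rothe diagram, and show that the coefficients of the double Grothendieck polynomial are, up to sign, Chern numbers of globally generated bundles on this tower. We deduce that every homogenized double Grothendieck polynomial has Lorentzian normalization. In lowest degree, this proves a conjecture of Huh, Matherne, M\'esz\'aros, and St.~Dizier on double Schubert polynomials. We also obtain explicit inequalities for the support of every ordinary and double Grothendieck polynomial.
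\end{abstract}

\maketitle

\section{Introduction}

The double Grothendieck polynomial $\fG_w(x;y)$ of a permutation $w\in S_n$ represents the structure sheaf of a Schubert variety in the equivariant $K$-theory of the flag manifold. Setting $y=0$ gives the ordinary Grothendieck polynomial $\fG_w(x)$ of Lascoux and Sch\"utzenberger \cite{LS82}, and taking the terms of lowest degree gives the double Schubert polynomial $\mathfrak S_w(x;-y)$. The signs of the coefficients alternate with the degree. We write $\tG_w(x;y;z)$ for the result of discarding these signs and homogenizing with a new variable $z$. The \emph{normalization} $\Nrm$ is the linear operator that divides each monomial by the factorials of its exponents.

Monical, Tokcan, and Yong \cite{MTY19} conjectured that the support of $\fG_w(x)$ consists of all integer points of its Newton polytope. Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite{HMMS22} conjectured that Schubert polynomials, double Schubert polynomials, and homogenized ordinary Grothendieck polynomials all have \emph{Lorentzian} normalizations. The Lorentzian property asks for two things: an M-convex support, and a system of Hodge-type inequalities among the coefficients.

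Hafner, M\'esz\'aros, Setiabrata, and St.~Dizier \cite{HMSS23} described $\supp(\fG_w(x))$ for vexillary $w$ by bubbling the squares of the Rothe diagram, and deduced that its homogenization is M-convex. Other families are treated in \cite{CCMM22,CS25,Haf26}. Nguyen-Dang and Wang \cite{NW26} then proved the Lorentzian conjectures for all ordinary Schubert and Grothendieck polynomials, leaving the double Schubert conjecture aside. Building on their theorem, Cid-Ruiz \cite{CR26} proved that $\tG_w(x;y;z)$ has M-convex support. For double Schubert polynomials, M-convexity is due to \cite{CCMM23}, a property dual to the conjectured one is due to \cite{CLM24}, and the conjecture itself is proved in \cite{CFY24} when $\fG_w(x)$ is zero-one. Here we prove the full Lorentzian property for double Grothendieck polynomials, and we determine their supports, for all permutations.

Our tool is a smooth projective variety that we call the \emph{Rothe tower} (Definition~\ref{defn:tower}). It is built over a projective space by adding one $\PP^1$-bundle for each square of the Rothe diagram $D(w)$, and it carries a vector bundle for each row and each column. Write $c_u(\cE)=\sum_kc_k(\cE)u^k$ for the Chern polynomial of a bundle $\cE$.

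\begin{thm}\label{thm:tower}
For every $w\in S_n$, there are globally generated vector bundles $\cE_1,\dots,\cE_n$, $\cF_1,\dots,\cF_n$, and $\cQ$ on a Rothe tower $Y$ of $w$ such that
\[
\tG_w(x;y;z)=\int_Y c_z(\cQ)\prod_{i=1}^nc_{x_i}(\cE_i)\prod_{j=1}^nc_{y_j}(\cF_j).
\]
\end{thm}

We draw two consequences from this formula. The first is our main result.

\begin{thm}\label{thm:lorentzian}
For every $w\in S_n$, the polynomial $\Nrm(\tG_w(x;y;z))$ is Lorentzian. Moreover, it is a realizable volume polynomial over $\CC$.
\end{thm}

Passing to supports recovers \cite[Theorem A]{CR26}. Setting $y=0$ recovers the Lorentzian property of ordinary Grothendieck polynomials from \cite[Theorem 1.1]{NW26}, and with it \cite[Theorem 1.3]{HMSS23}. Our proof uses none of these results. Part (1) of the next corollary includes the double Schubert conjecture, stated after Conjecture 15 in \cite{HMMS22}.

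\begin{cor}\label{cor:logconcave}
Let $w\in S_n$. For $\mu\in\ZZ^{2n}$, let $g_w(\mu)$ be the absolute value of the coefficient of $(x,y)^\mu$ in $\fG_w(x;y)$.
\begin{enumerate}
\item Up to sign, each homogeneous component of $\fG_w(x;y)$ has Lorentzian normalization. In particular, $\Nrm(\mathfrak S_w(x;-y))$ is Lorentzian.
\item If $v\in\ZZ^{2n}$ is a standard basis vector or a difference of two of them, then $g_w(\mu)^2\geq g_w(\mu+v)\,g_w(\mu-v)$ for all $\mu$.
\end{enumerate}
\end{cor}

The second consequence is a description of the support in which bubbling is replaced by upward row operations. Let $\CC^{D(w)}$ be the space of $n\times n$ matrices that vanish outside $D(w)$. Let $\fb$ and $\fb^-$ be the spaces of upper and lower triangular $n\times n$ matrices. For a matrix $X$, let $X_I$ be the submatrix with row set $I$, and $X^J$ the submatrix with column set $J$. For $I,J\subseteq[n]$, with complements $I^c,J^c$, define
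\begin{align*}
u_w(I)&=\dim\{(AM)_I: A\in\fb,\ M\in\CC^{D(w)}\},\\
\lambda_w(I,J)&=\dim\{M\in\CC^{D(w)}:(AM)_{I^c}=0,\ (MB)^{J^c}=0\},
\end{align*}
where in the second line $A\in\fb$ and $B\in\fb^-$ are fixed and general. Write $\alpha(I)=\sum_{i\in I}\alpha_i$.

\begin{thm}\label{thm:support}
Let $w\in S_n$ and $\alpha,\gamma\in\ZZ^n$. Then $x^\alpha y^\gamma$ appears in $\fG_w(x;y)$ if and only if
\[
\alpha(I)\leq u_w(I),\qquad\gamma(J)\leq u_{w^{-1}}(J),\qquad\alpha(I)+\gamma(J)\geq\lambda_w(I,J)
\]
for all $I,J\subseteq[n]$. Each of these bounds is attained on the support.
\end{thm}

For ordinary Grothendieck polynomials, we obtain counterparts of \cite[Theorems 1.1 and 1.2]{HMSS23} with no vexillary hypothesis. Let $r_S$ be the rank function of the Schubert matroid of $S\subseteq[n]$, and let $\fG_w^{\mathrm{top}}(x)$ be the top degree component of $\fG_w(x)$.

\begin{cor}\label{cor:single}
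For every $w\in S_n$, the support of $\fG_w(x)$ is the set of $\alpha\in\ZZ^n$ with
\[
\ell(w)-\sum_{j=1}^nr_{D(w)_j}(I^c)\ \leq\ \alpha(I)\ \leq\ u_w(I)\qquad\text{for all }I\subseteq[n].
\]
The support of $\fG_w^{\mathrm{top}}(x)$ is the set of integer points of the generalized permutahedron with submodular function $u_w$. In particular, $\deg\fG_w(x)=u_w([n])$.
\end{cor}

Thus the Rajchgot index of \cite{PSW24}, which equals $\deg\fG_w(x)$, is the dimension of the variety swept out from $\CC^{D(w)}$ by upward row operations. Theorem~\ref{thm:support} also gives a randomized polynomial-time test for membership in the support (Corollary~\ref{cor:algorithm}). For ordinary Schubert polynomials, a deterministic test is given in \cite{ARY21}.

Several ingredients come from earlier work. Magyar \cite{Mag98} connected diagrams with Bott--Samelson varieties, and the Rothe tower is a subvariety of a relative Bott--Samelson variety. Encoding $K$-theory by Chern polynomials is suggested by the exceptional isomorphisms of \cite{BEST23,EHL23}. Globally generated bundles on a Bott--Samelson tower are also the basis of \cite{NW26}, and the step from such bundles to Lorentzian polynomials (Proposition~\ref{prop:chern}) is known. The tower in \cite{NW26} has $\binom n2-\ell(w)$ steps, and the variables enter as hyperplane classes on its base. Ours has $\ell(w)$ steps and treats rows and columns alike, which is what allows a second alphabet.

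\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:background} collects definitions and the results we quote. In Section~\ref{sec:towers}, we construct Rothe towers and prove Theorem~\ref{thm:tower} by checking the divided difference recursion one column at a time (Lemma~\ref{lem:descent}). In Section~\ref{sec:lorentzian}, we deduce Theorem~\ref{thm:lorentzian}. In Section~\ref{sec:supports}, we prove Theorem~\ref{thm:support} by a dimension count on a dense chart of the tower (Lemma~\ref{lem:rho}).

\section{Background}\label{sec:background}

\subsection*{Conventions}
Varieties are complex, and the dimension of a constructible set is that of its closure. The permutation $ws_i$ is obtained from $w$ by exchanging the entries in positions $i$ and $i+1$, and $\ell(w)$ is the length of $w$. We write $|\alpha|$ for the sum of the coordinates of $\alpha$, and $e_i$ for a standard basis vector. The subspaces of $\CC^n$ spanned by $\{e_k:k\geq i\}$ and $\{e_k:k<j\}$ are denoted $\CC^{\geq i}$ and $\CC^{<j}$.

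\subsection*{Double Grothendieck polynomials}
Let $\beta$ be an indeterminate, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\[
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad\overline\partial_if=\partial_i\bigl((1+\beta x_{i+1})f\bigr).
\]
With $w_0$ the longest element of $S_n$, the polynomials $\fG_w^\beta(x;y)$ of \cite{FK94} are determined by
\begin{equation}\label{eq:recursion}
\fG^\beta_{w_0}=\prod_{i+j\leq n}(x_i+y_j+\beta x_iy_j),\qquad \fG^\beta_{ws_i}=\overline\partial_i\fG^\beta_w\quad\text{if }w(i)>w(i+1).
\end{equation}
The \textbf{double Grothendieck polynomial} $\fG_w(x;y)$ is the specialization $\beta=-1$, and $\mathfrak S_w(x;-y)$ is the specialization $\beta=0$. If $\beta$ has degree $-1$, then $\fG_w^\beta$ is homogeneous of degree $\ell(w)$. Hence
\[
\fG_w^\beta=\sum_{\alpha,\gamma}g_w(\alpha,\gamma)\,\beta^{|\alpha|+|\gamma|-\ell(w)}x^\alpha y^\gamma
\]
for integers $g_w(\alpha,\gamma)$, which are nonnegative by \cite{FK94}. With $d_w$ the total degree of $\fG_w(x;y)$, the \textbf{homogenized double Grothendieck polynomial} is
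\[
\tG_w(x;y;z)=\sum_{\alpha,\gamma}g_w(\alpha,\gamma)\,x^\alpha y^\gamma z^{d_w-|\alpha|-|\gamma|}.
\]

\subsection*{Diagrams and Schubert matroids}
The \textbf{Rothe diagram} $D(w)$ consists of the $\ell(w)$ squares $(i,j)\in[n]^2$, in matrix coordinates, with $j<w(i)$ and $i<w^{-1}(j)$. Its $j$-th column is $D(w)_j=\{i:(i,j)\in D(w)\}$, and its transpose is $D(w^{-1})$.

The \textbf{Schubert matroid} of $S=\{i_1<\dots<i_k\}\subseteq[n]$ has as bases the sets $\{i'_1<\dots<i'_k\}\subseteq[n]$ with $i'_p\leq i_p$ for all $p$. These are the row sets of the nonzero maximal minors of $A^S$ for general $A\in\fb$. So its rank function is $r_S(I)=\rk A_I^S$.

\subsection*{Generalized permutahedra and Lorentzian polynomials}
Let $\rho\colon2^{[r]}\to\ZZ$ be submodular with $\rho(\emptyset)=0$. Its \textbf{generalized permutahedron} is
\[
P(\rho)=\{\mu\in\RR^r:|\mu|=\rho([r])\text{ and }\mu(T)\leq\rho(T)\text{ for all }T\subseteq[r]\}.
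\]
This polytope has integer vertices. The maximum of $\mu(T)$ on it is $\rho(T)$, and the face where the maximum is attained projects onto $P(\rho|_{2^T})\subset\RR^T$. The nonempty finite \textbf{M-convex} sets are exactly the sets $P(\rho)\cap\ZZ^r$. See \cite{Fuj05} for these facts.

A homogeneous polynomial of degree $d$ with nonnegative coefficients is \textbf{Lorentzian} if its support is M-convex and each of its partial derivatives of order $d-2$ has a Hessian with at most one positive eigenvalue \cite[Theorem 2.25]{BH20}. We allow the zero polynomial. The class is closed under taking partial derivatives and under setting a variable to zero \cite[Section 2]{BH20}.

A \textbf{realizable volume polynomial} over $\CC$ is a nonnegative rational multiple of $\int_Z(v_1h_1+\dots+v_rh_r)^{\dim Z}$, where $Z$ is an irreducible projective variety, the $h_t$ are semiample divisor classes, and the $v_t$ are variables. Such polynomials are Lorentzian \cite[Theorem 4.6]{BH20}. Their partial derivatives are again realizable volume polynomials \cite[Theorem 1.3]{GHMSW25}; we need this only for the second sentence of Theorem~\ref{thm:lorentzian}.

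\subsection*{Projective bundles and multidegrees}
Let $\cK$ be a vector bundle of rank $k+1$, let $p\colon\PP(\cK)\to Y$ be its bundle of lines, and let $h=c_1(\cO(1))$. By \cite[Sections 3.1--3.2]{Ful98}, $p_*(h^i)=0$ for $i<k$, and
\begin{equation}\label{eq:segre}
\sum_{i\geq0}p_*(h^{k+i})u^i=c_u(\cK)^{-1}.
\end{equation}
Suppose that $\cK$ has rank two and $c_u(\cK)=(1+a'u)(1+b'u)$. Put $a=c_1(\cO(-1))$ and $b=c_1(p^*\cK/\cO(-1))$. For any polynomial $f(s,t)$ with coefficients pulled back from $Y$,
\begin{equation}\label{eq:push}
p_*f(a,b)=\left.\frac{f(s,t)-f(t,s)}{t-s}\right|_{(s,t)=(a',b')}.
\end{equation}
Indeed, both sides are linear over the symmetric polynomials, and they agree on the basis $1,s$.

\begin{thm}[{\cite[Theorem A]{CCLMZ20}}]\label{thm:multidegree}
Let $X$ be an irreducible closed subvariety of a product of $r$ projective spaces, with hyperplane classes $h_1,\dots,h_r$. For $T\subseteq[r]$, let $X_T$ be its projection to the factors indexed by $T$. If $\nu\in\ZZ_{\geq0}^r$ and $|\nu|=\dim X$, then $\int_Xh^\nu>0$ if and only if $\nu(T)\leq\dim X_T$ for all $T$.
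\end{thm}

\section{Rothe towers and double Grothendieck polynomials}\label{sec:towers}

We construct the Rothe tower, express integration along it by divided differences (Lemma~\ref{lem:operators}), and prove Theorem~\ref{thm:tower} by verifying the recursion \eqref{eq:recursion}.

Fix $w\in S_n$ and an integer $m\geq0$. We identify $\beta$ with the hyperplane class of $\PP^m$, so that the Chow ring of $\PP^m$ is $\ZZ[\beta]/(\beta^{m+1})$. On $\PP^m$, take a line bundle $R_i=\cO(1)$ for each row $i\in[n]$ and a line bundle $C_j=\cO$ for each column $j\in[n]$. Put $R=\bigoplus_iR_i$ and $C=\bigoplus_jC_j$, and write $R_{\geq i}$, $C_{<j}$, and so on for partial sums. Pullbacks are omitted from the notation. From now on, $\cO(1)$ always comes from $\PP^m$.

\begin{defn}\label{defn:tower}
The \textbf{Rothe tower} $\pi\colon Y_{w,m}\to\PP^m$ is constructed together with subbundles $\Gamma_{i,j}\subseteq R\oplus C$ of rank $n-i+j$, for $i,j\in[n+1]$, that satisfy
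\begin{equation}\label{eq:nest}
\Gamma_{i+1,j}\subset\Gamma_{i,j}\subset\Gamma_{i,j+1}\qquad\text{for }i,j\in[n].
\end{equation}
Begin with $\PP^m$ and the bundles $\Gamma_{n+1,j}=C_{<j}$ and $\Gamma_{i,n+1}=R_{\geq i}\oplus C$. Visit the columns of $[n]^2$ from right to left, and the squares of each column from bottom to top. On reaching $(i,j)$, we have subbundles $\Gamma_{i+1,j}\subset\Gamma_{i+1,j+1}\subset\Gamma_{i,j+1}$, and hence a rank two bundle $W_{i,j}=\Gamma_{i,j+1}/\Gamma_{i+1,j}$.
\begin{enumerate}
\item If $(i,j)\in D(w)$, replace the current variety by $\PP(W_{i,j})$, and let $\Gamma_{i,j}/\Gamma_{i+1,j}$ be the tautological line in $W_{i,j}$.
\item If $j\geq w(i)$, set $\Gamma_{i,j}=\Gamma_{i+1,j}\oplus R_i$.
\item If $i\geq w^{-1}(j)$, let $\Gamma_{i,j}$ be the kernel of the projection $\Gamma_{i,j+1}\to C_j$.
\end{enumerate}
We write $a_{i,j}=c_1(\Gamma_{i,j}/\Gamma_{i+1,j})$ and $b_{i,j}=c_1(\Gamma_{i,j+1}/\Gamma_{i,j})$. In particular, $a_{i,n+1}=\beta$ and $b_{n+1,j}=0$.
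\end{defn}

\begin{lem}\label{lem:welldefined}
The construction is well defined, and $Y_{w,m}$ is a smooth irreducible projective variety of dimension $m+\ell(w)$. For all $i,j\in[n]$,
\begin{equation}\label{eq:roots}
c_u(W_{i,j})=(1+a_{i,j}u)(1+b_{i,j}u)=(1+a_{i,j+1}u)(1+b_{i+1,j}u).
\end{equation}
If $(i,j)\notin D(w)$, then $a_{i,j}=a_{i,j+1}$ and $b_{i,j}=b_{i+1,j}$.
\end{lem}

\begin{proof}
In case (2), the sum is direct and is a subbundle because $\Gamma_{i+1,j}\subseteq\Gamma_{i+1,n+1}=R_{>i}\oplus C$. Also $R_i\subseteq\Gamma_{i,j+1}$, since either $j=n$ or case (2) applied at $(i,j+1)$. So \eqref{eq:nest} holds, and $a_{i,j}=\beta=a_{i,j+1}$.

In case (3), the projection is surjective because $C_j\subseteq\Gamma_{n+1,j+1}\subseteq\Gamma_{i,j+1}$. It kills $\Gamma_{i+1,j}$, since either $i=n$ or case (3) applied at $(i+1,j)$. So \eqref{eq:nest} holds, and $b_{i,j}=0=b_{i+1,j}$.

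If both cases apply, the subbundle in (2) is contained in the subbundle in (3) and has the same rank, so they agree. Thus $Y_{w,m}$ is an $\ell(w)$-step tower of $\PP^1$-bundles over $\PP^m$. Filtering $W_{i,j}$ by $\Gamma_{i,j}$ and by $\Gamma_{i+1,j+1}$ gives \eqref{eq:roots}. Its linear term shows that either of the last two equalities in the lemma implies the other.
\end{proof}

\begin{defn}\label{defn:bundles}
The \textbf{row bundles} and \textbf{column bundles} on $Y_{w,m}$ are
\[
\cE_i=\Gamma_{i,n+1}/\Gamma_{i,1},\qquad\cF_j=(\Gamma_{1,j}/\Gamma_{n+1,j})^\vee\otimes\cO(1)\qquad(i,j\in[n]).
\]
We also set $\cQ=\cO^{\oplus(m+1)}/\cO(-1)$, so that $c_k(\cQ)=\beta^k$ for all $k\geq0$.
\end{defn}

\begin{lem}\label{lem:chern}
The bundles $\cE_i$, $\cF_j$, and $\cQ$ are globally generated, and
\begin{align*}
c_u(\cE_i)&=\prod_{j=1}^n(1+b_{i,j}u)=\prod_{k=i}^n\frac{1+\beta u}{1+a_{k,1}u},\\
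c_u(\cF_j)&=\prod_{i=1}^n\bigl(1+(\beta-a_{i,j})u\bigr)=\prod_{l=j}^n\frac{1+\beta u}{1+(\beta-b_{1,l})u}.
\end{align*}
\end{lem}

\begin{proof}
The bundle $\cQ$ is a quotient of a trivial bundle. There are exact sequences
\begin{gather}
0\to\Gamma_{i,1}\to R_{\geq i}\oplus C\to\cE_i\to0,\label{eq:seqE}\\
0\to(\Gamma_{1,n+1}/\Gamma_{1,j})^\vee\otimes\cO(1)\to(R\oplus C_{\geq j})^\vee\otimes\cO(1)\to\cF_j\to0.\label{eq:seqF}
\end{gather}
Their middle terms are $\cO(1)^{\oplus(n-i+1)}\oplus\cO^{\oplus n}$ and $\cO^{\oplus n}\oplus\cO(1)^{\oplus(n-j+1)}$, which are globally generated. In each line of the lemma, the first product comes from filtering the bundle itself by \eqref{eq:nest}. The second comes from filtering the left term of the exact sequence, noting that $\Gamma_{n+1,1}=0$.
\end{proof}

Define
\[
G_w=\pi_*\Bigl(\prod_{i=1}^nc_{x_i}(\cE_i)\prod_{j=1}^nc_{y_j}(\cF_j)\Bigr)\in\ZZ[\beta,x,y]/(\beta^{m+1}).
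\]
We will show that $G_w=\fG_w^\beta$ in this ring.

\begin{example}
Let $w=132$, so that $D(w)=\{(2,2)\}$, and put $b=b_{2,2}$. Lemma~\ref{lem:welldefined} gives $b_{1,2}=b$, $a_{2,1}=a_{2,2}=\beta-b$, and $b^2=\beta b$. Every other $b_{i,j}$ is $0$, and every other $a_{i,j}$ is $\beta$. Since $\pi_*b=1$,
\[
G_w=\pi_*\bigl((1+bx_1)(1+bx_2)(1+by_1)(1+by_2)\bigr)=\frac{\prod_{i=1}^2(1+\beta x_i)(1+\beta y_i)-1}{\beta},
\]
where the division is carried out before reducing modulo $\beta^{m+1}$. This is $\fG^\beta_{132}$.
\end{example}

The first products in Lemma~\ref{lem:chern} give the initial condition of \eqref{eq:recursion}.

\begin{lem}\label{lem:longest}
We have $G_{w_0}=\prod_{i+j\leq n}(x_i+y_j+\beta x_iy_j)$.
\end{lem}

\begin{proof}
The class to be pushed forward is the product over $(i,j)\in[n]^2$ of
\[
\omega_{i,j}=(1+b_{i,j}x_i)\bigl(1+(\beta-a_{i,j})y_j\bigr).
\]
If $i+j>n$, then cases (2) and (3) both apply at $(i,j)$, so $a_{i,j}=\beta$, $b_{i,j}=0$, and $\omega_{i,j}=1$. If $i+j\leq n$, then $\omega_{i,j}$ is defined on the stage $\PP(W_{i,j})$ of the tower. By \eqref{eq:push}, its pushforward to the previous stage is $x_i(1+\beta y_j)+y_j$, which is pulled back from $\PP^m$. Now apply the projection formula at each stage, starting from the top.
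\end{proof}

For the recursive step we use the second products in Lemma~\ref{lem:chern}. Let $\mathcal A$ be the ring of power series in $x,y$ with coefficients in the polynomial ring $\ZZ[\beta,a_1,\dots,a_n,b_1,\dots,b_n]$. Consider the following variant of the nonsymmetric Cauchy kernel of \cite{Las03}:
\[
\Omega=\prod_{1\leq p\leq k\leq n}\frac{1+\beta x_p}{1+a_kx_p}\ \prod_{1\leq q\leq l\leq n}\frac{1+\beta y_q}{1+(\beta-b_l)y_q}\ \in\mathcal A.
\]

\begin{defn}
For $f\in\mathcal A$, let
\[
\delta_{i,j}f=\frac{f-f|_{a_i\leftrightarrow b_j}}{b_j-a_i}.
\]
If $D(w)_j=\{i_1<\dots<i_r\}$, the \textbf{column operator} $\Delta_j^w$ is $\delta_{i_r,j}\cdots\delta_{i_1,j}$, so the highest square acts first. Set
\[
\Phi_w(f)=\bigl(\Delta_n^w\cdots\Delta_1^wf\bigr)\big|_{a_1=\dots=a_n=\beta,\ b_1=\dots=b_n=0}.
\]
\end{defn}

The map $\Phi_w$ is $\ZZ[\beta]$-linear and acts separately on the coefficient of each monomial in $x,y$. It is therefore linear over $\ZZ[\beta][[x,y]]$ and commutes with each $\overline\partial_i$.

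\begin{lem}\label{lem:operators}
We have $G_w=\Phi_w(\Omega)$ modulo $\beta^{m+1}$.
\end{lem}

\begin{proof}
We undo the construction of the tower one square at a time, taking the columns from left to right and each column from top to bottom. When $(i,j)$ is the next square, we interpret elements of $\mathcal A$ as series of classes on the current stage by
\[
a_k\mapsto\begin{cases}a_{k,j+1}&\text{if }k<i,\\a_{k,j}&\text{if }k\geq i,\end{cases}\qquad
b_l\mapsto\begin{cases}b_{n+1,l}&\text{if }l<j,\\b_{i,j}&\text{if }l=j,\\b_{1,l}&\text{if }l>j.\end{cases}
\]
At the square $(1,1)$, Lemma~\ref{lem:chern} says that $\Omega$ is interpreted as $\prod_ic_{x_i}(\cE_i)\prod_jc_{y_j}(\cF_j)$.

Moving past $(i,j)$ changes the interpretation of $(a_i,b_j)$ from $(a_{i,j},b_{i,j})$ to $(a_{i,j+1},b_{i+1,j})$. The other variables keep their interpretations, which were defined before $(i,j)$ was visited. If $(i,j)\notin D(w)$, then neither the variety nor the classes change, by Lemma~\ref{lem:welldefined}. If $(i,j)\in D(w)$, then pushing forward applies $\delta_{i,j}$, by \eqref{eq:push} and \eqref{eq:roots}. After the last square, $a_k$ stands for $a_{k,n+1}=\beta$ and $b_l$ stands for $b_{n+1,l}=0$.
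\end{proof}

\begin{lem}\label{lem:descent}
Suppose that $w(i)>w(i+1)$, and let $v=ws_i$. If $f\in\mathcal A$ is symmetric in $a_i$ and $a_{i+1}$, then
\[
\Phi_w(-a_if)=\Phi_v(f)\qquad\text{and}\qquad\Phi_v\bigl((a_i-\beta)f\bigr)=0.
\]
\end{lem}

\begin{proof}
Put $k=w(i+1)=v(i)$. The definition of the Rothe diagram gives the following.
\begin{itemize}
\item If $j<k$, then $D(w)_j=D(v)_j$, and this column contains both or neither of $i,i+1$.
\item $D(v)_k\subseteq[i-1]$ and $D(w)_k=D(v)_k\cup\{i\}$.
\item If $j>k$, then $i+1\notin D(w)_j$ and $D(v)_j=s_i(D(w)_j)$.
\end{itemize}

Let $\sigma$ exchange $a_i$ and $a_{i+1}$. Call an operator $\Delta$ \emph{neutral} if, for every $\sigma$-invariant $g$, the element $\Delta g$ is $\sigma$-invariant and $\Delta(a_ig)=a_i\Delta g$. Composites of neutral operators are neutral, and $\delta_{p,j}$ is neutral for $p\neq i,i+1$.

We claim that $\delta_{i+1,j}\delta_{i,j}$ is neutral as well. Abbreviate $(a,a',b)=(a_i,a_{i+1},b_j)$, and let $g=g(a,a';b)$ be symmetric in its first two arguments. Then
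\[
\delta_{i+1,j}\delta_{i,j}\,g=\frac{g(a,a';b)}{(b-a)(b-a')}+\frac{g(a',b;a)}{(a-a')(a-b)}+\frac{g(a,b;a')}{(a'-a)(a'-b)},
\]
which is $\sigma$-invariant. Moreover, $\delta_{i,j}(ag)=a\,\delta_{i,j}g-g(a',b;a)$. The operator $\delta_{i+1,j}$ commutes with multiplication by $a$, and it kills $g(a',b;a)$, which is symmetric in $a'$ and $b$. This proves the claim.

It follows that $\Delta=\Delta_k^v\cdots\Delta_1^v$ is neutral. Put $f'=\Delta f$, so that $\sigma f'=f'$ and $\Delta(a_if)=a_if'$. Row $i$ of $D(v)$ has no squares in columns $j>k$, so the corresponding operators $\Delta_j^v$ commute with multiplication by $a_i-\beta$. This factor vanishes in the final substitution, which gives the second identity.

For the first identity, we have $\Delta_k^w\cdots\Delta_1^w=\delta_{i,k}\Delta$, and
\[
\delta_{i,k}\Delta(-a_if)=\delta_{i,k}(-a_if')=f'-b_k\,\delta_{i,k}f'.
\]
The operators $\Delta_j^w$ with $j>k$ commute with multiplication by $b_k$, which vanishes in the final substitution. So $\Phi_w(-a_if)$ is obtained by substituting into $\Delta_n^w\cdots\Delta_{k+1}^wf'$. Since $\Delta_j^w=\sigma\Delta_j^v\sigma$ for $j>k$ and $\sigma f'=f'$, this element equals $\sigma(\Delta_n^v\cdots\Delta_{k+1}^vf')$. The substitution gives $a_i$ and $a_{i+1}$ the same value, so the result is $\Phi_v(f)$.
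\end{proof}

\begin{prop}\label{prop:pushforward}
For all $w\in S_n$ and $m\geq0$, we have $G_w=\fG_w^\beta$ modulo $\beta^{m+1}$.
\end{prop}

\begin{proof}
By \eqref{eq:recursion} and Lemmas~\ref{lem:longest} and~\ref{lem:operators}, it is enough to show that $\overline\partial_i\Phi_w(\Omega)=\Phi_{ws_i}(\Omega)$ whenever $w(i)>w(i+1)$. Let
\[
f=\Omega\cdot\frac{1+\beta x_{i+1}}{1+a_ix_{i+1}}.
\]
This adds the pair $(p,k)=(i+1,i)$ to the index set of the first product in $\Omega$. The enlarged index set is stable under $s_i$ in each coordinate. So $f$ is symmetric in $x_i,x_{i+1}$, and separately in $a_i,a_{i+1}$. We have
\[
\overline\partial_i\Omega=\partial_i\bigl((1+a_ix_{i+1})f\bigr)=-a_if\qquad\text{and}\qquad\Omega=f+\frac{x_{i+1}}{1+\beta x_{i+1}}(a_i-\beta)f.
\]
The two identities of Lemma~\ref{lem:descent} now give
\[
\overline\partial_i\Phi_w(\Omega)=\Phi_w(-a_if)=\Phi_{ws_i}(f)=\Phi_{ws_i}(\Omega).\qedhere
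\]
\end{proof}

\begin{againA}
For every $w\in S_n$, there are globally generated vector bundles $\cE_1,\dots,\cE_n$, $\cF_1,\dots,\cF_n$, and $\cQ$ on a Rothe tower $Y$ of $w$ such that
\[
\tG_w(x;y;z)=\int_Y c_z(\cQ)\prod_{i=1}^nc_{x_i}(\cE_i)\prod_{j=1}^nc_{y_j}(\cF_j).
\]
\end{againA}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
The bundles of Definition~\ref{defn:bundles} are globally generated by Lemma~\ref{lem:chern}. For any $m\geq d_w-\ell(w)$, Proposition~\ref{prop:pushforward} and the projection formula give
\begin{equation}\label{eq:integral}
\int_{Y_{w,m}}c_z(\cQ)\prod_ic_{x_i}(\cE_i)\prod_jc_{y_j}(\cF_j)=\int_{\PP^m}\sum_{k\geq0}z^k\beta^k\,\fG_w^\beta=z^{m+\ell(w)-d_w}\,\tG_w(x;y;z).
\end{equation}
Take $m=d_w-\ell(w)$.
\end{proof}

\section{Coefficients of homogenized double Grothendieck polynomials}\label{sec:lorentzian}

We deduce Theorem~\ref{thm:lorentzian} from a general statement about Chern numbers (Proposition~\ref{prop:chern}). That statement is known in substance; see \cite{BEST23} and \cite{NW26}. We include a proof because Section~\ref{sec:supports} needs an explicit form of the submodular function.

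Let $Y$ be a smooth irreducible projective variety. For $t\in[r]$, let
\[
0\to\cK_t\to U_t\otimes\cO_Y\to\cV_t\to0
\]
be an exact sequence of vector bundles, where $U_t$ is a vector space and $\rk\cK_t\geq1$. Every globally generated bundle $\cV_t$ fits into such a sequence. For $T\subseteq[r]$, let $\Sigma_T\subseteq\prod_{t\in T}U_t$ be the image of the total space of $\bigoplus_{t\in T}\cK_t$. It consists of the tuples of sections that have a common zero. Define
\begin{equation}\label{eq:rho}
\rho(T)=\dim\Sigma_T-\sum_{t\in T}\rk\cK_t.
\end{equation}

\begin{prop}\label{prop:chern}
Let $f(v_1,\dots,v_r)=\int_Y\prod_tc_{v_t}(\cV_t)$.
\begin{enumerate}
\item $\Nrm(f)$ is Lorentzian, and it is a realizable volume polynomial over $\CC$.
\item If $f\neq0$, then $\rho$ is submodular, $\rho([r])=\dim Y$, and $\supp(f)=P(\rho)\cap\ZZ^r$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\kappa_t=\rk\cK_t-1$ and $Z=\PP(\cK_1)\times_Y\dots\times_Y\PP(\cK_r)$. This is an irreducible projective variety of dimension $\dim Y+|\kappa|$, and it maps to each $\PP(U_t)$. Let $h_t$ be the pullback of the hyperplane class. Since $c_u(\cK_t)^{-1}=c_u(\cV_t)$, equation \eqref{eq:segre} gives
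\begin{equation}\label{eq:shift}
\int_Zh^{\mu+\kappa}=\int_Y\prod_tc_{\mu_t}(\cV_t)\qquad\text{whenever }\mu+\kappa\in\ZZ_{\geq0}^r,
\end{equation}
where Chern classes of negative index are zero. Comparing coefficients,
\[
\Nrm(f)=\prod_t\Bigl(\frac{\partial}{\partial v_t}\Bigr)^{\kappa_t}\ \frac1{(\dim Z)!}\int_Z(v_1h_1+\dots+v_rh_r)^{\dim Z}.
\]
Thus $\Nrm(f)$ is an iterated partial derivative of a realizable volume polynomial, and (1) follows from the facts recalled in Section~\ref{sec:background}.

Let $Z_T$ be the image of $Z$ in $\prod_{t\in T}\PP(U_t)$. The set $\Sigma_T$ is the multicone over $Z_T$, so
\[
\dim Z_T=\dim\Sigma_T-|T|=\rho(T)+\kappa(T).
\]
The number $\dim Z_T$ is the transcendence degree of the subfield of $\CC(Z)$ generated by the fields $\CC(Z_{\{t\}})$ with $t\in T$. It is therefore submodular in $T$, and so is $\rho$. If $f\neq0$, then \eqref{eq:shift} shows that $Z\to Z_{[r]}$ is generically finite, and hence $\rho([r])=\dim Y$.

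Now let $\mu\in\ZZ^r$ with $|\mu|=\dim Y$. If $\mu+\kappa\in\ZZ_{\geq 0}^r$, then Theorem~\ref{thm:multidegree} for $Z_{[r]}$, the projection formula, and \eqref{eq:shift} show that $\mu\in\supp(f)$ if and only if $\mu\in P(\rho)$. No other $\mu$ lies in either set: this is clear for $\supp(f)$, and $\mu\in P(\rho)$ implies $\mu_t+\kappa_t\geq\dim Z-\dim Z_{[r]\setminus\{t\}}\geq0$.
\end{proof}

\begin{againB}
For every $w\in S_n$, the polynomial $\Nrm(\tG_w(x;y;z))$ is Lorentzian. Moreover, it is a realizable volume polynomial over $\CC$.
\end{againB}

\begin{proof}[Proof of Theorem~\ref{thm:lorentzian}]
Apply Proposition~\ref{prop:chern}(1) to the $2n+1$ bundles of Theorem~\ref{thm:tower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logconcave}]
Differentiating $\Nrm(\tG_w)$ exactly $k$ times in $z$ and then setting $z=0$ gives, up to sign, the normalized component of $\fG_w(x;y)$ of degree $d_w-k$. This proves (1).

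For $\nu\in\ZZ^{2n+1}$, let $\tilde g(\nu)$ be the corresponding coefficient of $\tG_w$. Part (2) says that
\[
\tilde g(\nu)^2\geq\tilde g(\nu+e_s-e_t)\,\tilde g(\nu-e_s+e_t)\qquad\text{for }s\neq t,
\]
where $t$ may be the index of $z$. The right side vanishes unless $|\nu|=d_w$ and $\nu-e_s-e_t$ is nonnegative. In that case, differentiate $\Nrm(\tG_w)$ according to the multi-index $\nu-e_s-e_t$. The Hessian of the result has the principal submatrix
\[
\begin{pmatrix}\tilde g(\nu+e_s-e_t)&\tilde g(\nu)\\ \tilde g(\nu)&\tilde g(\nu-e_s+e_t)\end{pmatrix}.
\]
This matrix has nonnegative entries and at most one positive eigenvalue, so its determinant is at most zero.
\end{proof}

\section{Supports of double Grothendieck polynomials}\label{sec:supports}

We prove Theorem~\ref{thm:support} by computing the function \eqref{eq:rho} for the Rothe tower (Lemma~\ref{lem:rho}), and we then turn it into a membership test. The first lemma says that row operations and column operations on $\CC^{D(w)}$ are independent. It is a geometric counterpart of the factorization of the top degree component of $\fG_w(x;y)$ found in \cite{PSW24}.

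\begin{lem}\label{lem:product}
For all $I,J\subseteq[n]$, the set
\[
\bigl\{\bigl((AM)_I,(MB)^J\bigr):A\in\fb,\ M\in\CC^{D(w)},\ B\in\fb^-\bigr\}
\]
has dimension $u_w(I)+u_{w^{-1}}(J)$.
\end{lem}

\begin{proof}
By transposition, the matrices $(MB)^J$ form a set of dimension $u_{w^{-1}}(J)$. So it suffices to show that the pairs $(AM,MB)$ are dense among the pairs $(AM,M'B)$, where $M$ and $M'$ vary independently in $\CC^{D(w)}$.

Let the invertible upper triangular matrices act on $n\times n$ matrices from the left, and the invertible lower triangular matrices from the right. By Gaussian elimination, each orbit contains a partial permutation matrix. There are thus finitely many orbits, and one of them meets $\CC^{D(w)}$ in a dense subset. For $M,M'$ in this subset, choose invertible $g\in\fb$ and $h\in\fb^-$ with $gM=M'h$, and call this matrix $M''$. Then
\[
M''_{i,j}=\sum_{k\geq i}g_{i,k}M_{k,j}=\sum_{l\geq j}M'_{i,l}h_{l,j}.
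\]
The first sum vanishes if $i\geq w^{-1}(j)$, and the second vanishes if $j\geq w(i)$. Hence $M''\in\CC^{D(w)}$, and $(AM,M'B)=(Ag^{-1}M'',M''h^{-1}B)$ has the required form.
\end{proof}

Fix $m\geq\max\{n(n+1),\,d_w-\ell(w)\}$ and let $Y=Y_{w,m}$. We generate $\cE_i$ and $\cF_j$ by the spaces of sections over $\PP^m$ of the middle terms of \eqref{eq:seqE} and \eqref{eq:seqF}, and we generate $\cQ$ by $\CC^{m+1}$. Write $\rho(I,J)$ for the value of \eqref{eq:rho} on the collection $\{\cE_i\}_{i\in I}\cup\{\cF_j\}_{j\in J}$, and $\rho^+(I,J)$ for its value when $\cQ$ is added.

\begin{lem}\label{lem:rho}
The kernels of these presentations have positive rank, and
\[
\rho(I,J)=u_w(I)+u_{w^{-1}}(J),\qquad\rho^+(I,J)=m+\ell(w)-\lambda_w(I^c,J^c).
\]
\end{lem}

\begin{proof}
Trivialize $\cO(1)$ over a standard chart $\CC^m\subset\PP^m$, so that its global sections become affine functions. The fibers of $R\oplus C$ become pairs $(r,c)$ of row vectors in $\CC^n$. For $M\in\CC^{D(w)}$, put
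\[
\Gamma_{i,j}(M)=\{(r,c):r\in\CC^{\geq i},\ c-rM\in\CC^{<j}\}.
\]
These subspaces have the dimensions, boundary values, and inclusions required in Definition~\ref{defn:tower}. If $j\geq w(i)$, then row $i$ of $M$ lies in $\CC^{<j}$, so $(e_i,0)\in\Gamma_{i,j}(M)$ and rule (2) holds. If $i\geq w^{-1}(j)$, then $c_j=\sum_{k\geq i}r_kM_{k,j}=0$ on $\Gamma_{i,j}(M)$, so rule (3) holds. We obtain a morphism
\[
\CC^m\times\CC^{D(w)}\to Y.
\]
It is injective, since $\Gamma_{1,1}(M)$ is the graph of $M$. Both sides have dimension $m+\ell(w)$, so it is dominant. We may therefore compute each $\dim\Sigma_T$ using only common zeros of the form $(t,M)\in\CC^m\times\CC^{D(w)}$.

A generating section of $\cE_i$ is a pair $(p_i,c_i)$, where $p_i\colon\CC^m\to\CC^{\geq i}$ is affine and $c_i\in\CC^n$. It vanishes at $(t,M)$ exactly when
\[
c_i=p_i(t)M.
\]
A generating section of $\cF_j$ is a functional $(r,c)\mapsto c\,q_j(t)-r\,f_j$, where $q_j\colon\CC^m\to\CC^{\geq j}$ is affine, $f_j\in\CC^n$, and both are written as columns. It vanishes on $\Gamma_{1,j}(M)$ exactly when
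\[
f_j=Mq_j(t).
\]
So the rank of each kernel is the dimension of the space of maps $p_i$, or of maps $q_j$, and this is positive. The kernel for $\cQ$ is $\cO(-1)$.

Let $L$ be the vector space of tuples $(p,q)=((p_i)_{i\in I},(q_j)_{j\in J})$. The tuples of sections with a common zero in the chart form an irreducible constructible set that projects onto $L$. By \eqref{eq:rho}, $\rho(I,J)$ is the dimension of a general fiber of this projection. The fiber over $(p,q)$ is
\[
\bigl\{\bigl((p_i(t)M)_{i\in I},(Mq_j(t))_{j\in J}\bigr):t\in\CC^m,\ M\in\CC^{D(w)}\bigr\}.
\]
Since $m\geq n(n+1)$, a general $(p,q)$ maps $\CC^m$ onto $\prod_{i\in I}\CC^{\geq i}\times\prod_{j\in J}\CC^{\geq j}$. This is the space of pairs $(A_I,B^J)$ with $A\in\fb$ and $B\in\fb^-$. The general fiber is thus the set in Lemma~\ref{lem:product}, which proves the first formula.

A nonzero section of $\cQ$ from $\CC^{m+1}$ vanishes precisely over the point of $\PP^m$ that it spans. So a general section determines $t$. We now project to $\CC^{m+1}\times L$. This projection is dominant, and the dimension of its target exceeds the sum of the kernel ranks by $m$. A general fiber is the image of the linear map
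\[
\CC^{D(w)}\ni M\mapsto\bigl((AM)_I,(MB)^J\bigr)
\]
for fixed general $A\in\fb$ and $B\in\fb^-$. The kernel of this map has dimension $\lambda_w(I^c,J^c)$, which proves the second formula.
\end{proof}

\begin{againC}
Let $w\in S_n$ and $\alpha,\gamma\in\ZZ^n$. Then $x^\alpha y^\gamma$ appears in $\fG_w(x;y)$ if and only if
\[
\alpha(I)\leq u_w(I),\qquad\gamma(J)\leq u_{w^{-1}}(J),\qquad\alpha(I)+\gamma(J)\geq\lambda_w(I,J)
\]
for all $I,J\subseteq[n]$. Each of these bounds is attained on the support.
\end{againC}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Put $k=m+\ell(w)-|\alpha|-|\gamma|$. By \eqref{eq:integral} and Proposition~\ref{prop:chern}(2), the monomial $x^\alpha y^\gamma$ appears if and only if
\[
\alpha(I)+\gamma(J)\leq\rho(I,J)\qquad\text{and}\qquad\alpha(I)+\gamma(J)+k\leq\rho^+(I,J)
\]
for all $I,J$. By Lemma~\ref{lem:rho}, the first family follows from its members with $I$ or $J$ empty, and these are the stated upper bounds. The second family rearranges to $\alpha(I^c)+\gamma(J^c)\geq\lambda_w(I^c,J^c)$. Since $\rho$ is submodular, each inequality is an equality at some integer point of $P(\rho)$.
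\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Set $y=0$ in \eqref{eq:integral}, which removes the column bundles. The result is nonzero because $\fG_w(x)\neq0$. Proposition~\ref{prop:chern}(2) and Lemma~\ref{lem:rho}, with $J=\emptyset$, show that $\supp(\fG_w(x))$ is cut out by $\lambda_w(I,[n])\leq\alpha(I)\leq u_w(I)$. The map $M\mapsto(AM)_{I^c}$ acts on the columns of $M$ separately, and on column $j$ it has rank $r_{D(w)_j}(I^c)$. This gives the stated lower bound. The top degree component corresponds to the face of the generalized permutahedron on which $|\alpha|$ is maximal, and this face projects onto $P(u_w)$.
\end{proof}

Although Theorem~\ref{thm:support} lists exponentially many inequalities, three rank computations check them all.

\begin{cor}\label{cor:algorithm}
The problem of deciding, given $w\in S_n$ in one-line notation and $\alpha,\gamma\in\ZZ_{\geq0}^n$, whether $x^\alpha y^\gamma$ appears in $\fG_w(x;y)$ lies in the complexity class $\mathsf{RP}$.
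\end{cor}

\begin{proof}
Since $u_w(\{i\})\leq n$, and likewise for $w^{-1}$, we may reject the input if an exponent exceeds $n$. We use the deficiency form of Rado's theorem \cite[Section 11.2]{Oxl11}: if $\mu_t$ general vectors are chosen from each of the subspaces $P_1,\dots,P_r$ of a complex vector space, then their span has dimension
\[
\min_{T\subseteq[r]}\Bigl(\dim\sum_{t\in T}P_t+\mu(T^c)\Bigr).
\]
Choose $\alpha_i$ general linear combinations of the entries in row $i$ of $AM$, for each $i$. Choose $\gamma_j$ general linear combinations of the entries in column $j$ of $MB$, for each $j$. By generic smoothness, the differentials of the entries of $(AM)_I$ at a general point $(A,M)$ span a space of dimension $u_w(I)$. Rado's theorem therefore makes the three families of inequalities in Theorem~\ref{thm:support} equivalent, in order, to the following conditions.
\begin{itemize}
\item The Jacobian of the row combinations with respect to $(A,M)$ has generic rank $|\alpha|$.
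\item The Jacobian of the column combinations with respect to $(M,B)$ has generic rank $|\gamma|$.
\item The Jacobian of all the combinations with respect to $M$ has generic rank $\ell(w)$.
\end{itemize}
In each case the required rank is at most $n^2$ and cannot be exceeded. The matrix entries are explicit integer polynomials of degree at most two in $A$, $M$, $B$, and the coefficients of the combinations. Substitute independent uniformly random values from a set of at least $12n^2$ small integers, and accept if the three ranks are as required. A monomial outside the support is never accepted. For a monomial in the support, some product of three minors of the required sizes is a nonzero polynomial of degree at most $6n^2$. By the Schwartz--Zippel lemma \cite{Sch80}, we accept with probability at least $1/2$.
\end{proof}

We end by comparing $u_w$ with two examples from \cite{HMSS23}.

\begin{example}
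For $w=1423$ we have $D(w)=\{(2,2),(2,3)\}$. The products $AM$ are the matrices of rank at most one supported in rows $1,2$ and columns $2,3$. Hence $u_w(\{1\})=u_w(\{2\})=2$ and $u_w(\{1,2\})=3$, in agreement with
\[
\fG_w(x)=x_1^2+x_1x_2+x_2^2-x_1^2x_2-x_1x_2^2.
\]
The vanishing of a $2\times2$ determinant excludes $x_1^2x_2^2$. In the bubbling model, this monomial is excluded because only one of the two squares may be K-bubbled.
\end{example}

\begin{example}
Let $w=2168534(10)79$. It is shown in \cite[Section 6]{HMSS23} that the Newton polytope of $\fG_w^{\mathrm{top}}(x)$ is not a Schubitope, because its submodular function is
\[
r_{\{1\}}-r_{\{2,3,4\}}+2r_{[4]}+r_{\{3,4,5\}}+r_{[5]}+r_{\{2,3,4,8\}}+r_{[8]}.
\]
At $I=[4]$ this takes the value $21$, which we now recover as $u_w([4])$. The nonempty columns of $D=D(w)$ are
\[
D_1=\{1\},\quad D_3=D_4=\{3,4,5\},\quad D_5=\{3,4\},\quad D_7=\{4,8\},\quad D_9=\{8\}.
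\]
Let $v_k\in\CC^4$ be column $k$ of $A_I$. Column $j$ of $(AM)_I$ can be any vector in the span of $\{v_k:k\in D_j\}$. The first column contributes one parameter, independently of the others. Given general $c_3,c_4,c_5,c_7,c_9\in\CC^4$, put $H=\langle c_3,c_4,c_5\rangle$ and $v_8=c_9$. Let $v_4$ span $H\cap\langle c_7,c_9\rangle$, let $v_3$ be a nonzero vector of $\langle v_4,c_5\rangle$ with last coordinate zero, and let $v_5$ complete $v_3,v_4$ to a basis of $H$. Then each $c_j$ lies in the required span, so $u_w([4])=1+5\cdot4=21$.
\end{example}

For vexillary $w$, Corollary~\ref{cor:single} and \cite[Theorem 1.2]{HMSS23} express $u_w$ as a sum of Schubert matroid rank functions. For arbitrary $w$, our formula for $u_w(I)$ is a generic rank, and we do not have a comparable combinatorial rule.

\begin{question}
Is there a rule on the Rothe diagram that computes $u_w(I)$ in deterministic polynomial time?
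\end{question}

\end{document}
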